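# The Abramovich–Polishchuk t-structure by finitely many cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramovich and Polishchuk proved that a bounded t-structure with noetherian heart on $D^b(X)$ induces a sheaf of bounded noetherian t-structures on $X\times S$. We give a short proof of the full theorem. The truncation of a complex is built directly in $D^b(X\times S)$: a fixed number of cones opens a gap in its cohomology, and one standard truncation cuts it along the gap.

## 1. The theorem

Schemes are separated and of finite type over a field $k$. We write $D(Y)=D^b(\operatorname{Coh}Y)$, and all functors are derived. For a base $U$, let $p:X\times U\to X$ be the projection. Pullbacks from $U$ are omitted from the notation, and $E|_V$ means the restriction of $E$ to $X\times V$.

Fix a bounded t-structure $(D^{\le0},D^{\ge0})$ on $D(X)$; such t-structures are called "nondegenerate" in [AP]. Its heart is $\mathcal C$, its truncations are $\tau$, and its cohomology functors are $H^i$. The subscript "st" marks the standard t-structure. Define full subcategories of $D(X\times U)$ by

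$$
\begin{aligned}
D_U^{\ge1}&=\{Q:\ \operatorname{Hom}(p^*G,Q|_V)=0\text{ for all }G\in D^{\le0}\text{ and all open }V\subset U\},\\
D_U^{\le0}&=\{P:\ \operatorname{Hom}(P,Q)=0\text{ for all }Q\in D_U^{\ge1}\}.
\end{aligned}\tag{1}
$$

**Theorem 1.** *Let $X$ be a smooth projective variety, and assume that $\mathcal C$ is noetherian.*

*(a) For every quasi-projective scheme $U$, the subcategories (1) define a bounded t-structure on $D(X\times U)$. Its heart $\mathcal C_U$ is noetherian.*

*(b) If $S$ is projective and $L$ is any ample line bundle on $S$, then for every interval $[a,b]$, possibly infinite,*
$$D_S^{[a,b]}=\{E:\ p_*(E\otimes L^n)\in D^{[a,b]}\text{ for all }n\gg0\}.$$

*(c) The functor $p^*$ is t-exact. So are restriction to an open subset of the base, tensoring with a vector bundle on the base, and push-forward along a closed immersion or any finite morphism of bases.*

This contains all eight assertions of the main result of [AP, §1.1.1], that is, Theorems 2.6.1 and 2.7.2 and Proposition 3.4.1 there. Exactness of restriction is the sheaf property. By adjunction, (1) is their characterization of the t-structure. Independence of $L$ and of the compactification holds because (1) mentions neither.

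The field is arbitrary and the base may be singular. The hypothesis on $X$ is used only in Lemma 2, so the proof works for any $X$ for which the conclusion of that lemma holds.

### Previous proofs

Abramovich and Polishchuk [AP] treat smooth bases in characteristic zero. They glue a sequence of t-structures on $X\times\mathbb P^r$ and prove, using Koszul complexes, that the sequence stabilizes. They descend to $S\subset\mathbb P^r$ by describing the image of push-forward from a divisor and gluing complexes. Independence of $L$ and of the compactification each need a further argument.

Polishchuk [P] allows arbitrary finite type $X$ and $S$, and also tilts of noetherian hearts. He replaces the descent by a theorem on inducing t-structures through unbounded derived categories, based on [AJS]. He still takes the case of $\mathbb P^r$ from [AP], calling it "the most nontrivial ingredient". The extensions in [BCZ] and [BLM+] build on these two papers.

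A different route goes through ind-completion. See Antieau–Gepner–Heller [AGH, §3] for the bases $\mathbb A^1$ and $\mathbb G_m$, and Halpern-Leistner–Robotis [HR, §2] for base change to algebras. There one extends the t-structure to a large category, applies Hilbert's basis theorem in the large heart, and then shows that truncation preserves the small objects. To reach Theorem 1 this way, one must also pass from affine to projective bases and prove (b).

### What is new

The contribution is the proof, and specifically the finite construction of the truncation in §4. Pushing forward after a large twist is compatible with standard truncation, and the given t-structure differs from the standard one by a bounded amount. So once the cohomology of an object has a wide enough gap, its standard truncation is the truncation we want. Hilbert's basis theorem lets us create such a gap with finitely many cones.

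This works on every projective $S$ at once. It needs no gluing of t-structures or complexes, no limit of t-structures, and no descent. It also needs no enhancement and no t-structure on a large category. Coherence and boundedness of the truncations are automatic.

Some ingredients are known, and we prove them to keep the paper self-contained. Lemma 2 is a special case of results in [N] and [HJR, Proposition 3.1]. Lemma 3 is a categorical Hilbert basis theorem as in [Sw] and [AP, §2.2], proved here by Gordan's leading-term argument. The modules of Lemma 4 appear in [AP, §2.3]. Killing cohomology by cones is the classical cell-attachment argument, which [AJS] iterates infinitely often. Combining approximation with a bounded comparison of t-structures is in the spirit of [AP, §2.7] and [N].

Sections 2–5 prove Theorem 1. Section 6 is a supplement that derives the open heart property and the valuative criteria of [AP]. We do not treat Polishchuk's extensions to non-quasi-projective bases or non-noetherian hearts.

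## 2. Standard facts

We use four facts about coherent sheaves. None involves a non-standard t-structure.

**(F1) Serre's theorems** [H, III.8.8]. Let $L$ be ample on a projective scheme $S$, and let $E\in D(X\times S)$. For $n\gg0$, the complexes $E$ and $p_*(E\otimes L^n)$ have nonzero cohomology sheaves in exactly the same degrees. This is relative vanishing and global generation for the cohomology sheaves of $E$.

**(F2) Beilinson's resolution of the diagonal** [Be]. For any scheme $Y$, every $E\in D(Y\times\mathbb P^r)$ is an iterated extension of the objects
$$\mathrm{pr}_{Y*}(E\otimes\Omega^j(j))\boxtimes\mathcal O(-j)[j],\qquad 0\le j\le r.$$

**(F3) Extension.** Let $W\subset Y$ be open. Every $K\in D(W)$ extends to $D(Y)$. For $F\in D(Y)$, every morphism $K\to F|_W$ is the restriction of a morphism $\bar K\to F$, for a suitable extension $\bar K$. Both statements hold because $D(W)$ is the Verdier quotient of $D(Y)$ by the complexes supported off $W$ [O, Lemma 2.2].

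**(F4) Localization.** Let $P,Q\in D(Y)$.

(i) If $f$ is a section of a line bundle $M$, with nonvanishing locus $Y_f$, then
$$\operatorname{Hom}(P|_{Y_f},Q|_{Y_f})=\varinjlim_n\operatorname{Hom}(P,Q\otimes M^n).$$

(ii) Suppose that $\operatorname{Hom}(P[i]|_W,Q|_W)=0$ for all $i\ge0$ and all $W$ in an open cover of $Y$ closed under pairwise intersections. Then the same holds for $W=Y$.

Part (i) is the usual localization of cohomology, applied to $R\mathcal Hom(P,Q)$. Part (ii) follows from the Mayer–Vietoris sequence, by induction on the size of a finite subcover.

**Lemma 2.** *There is an integer $c\ge0$ with $\mathcal C\subset D_{\rm st}^{[-c,c]}$.*

*Proof.* Embed $X$ in some $\mathbb P^m$, and let $W$ be one of the bundles $\Omega_{\mathbb P^m}^j(j)|_X$. For $C\in\mathcal C$, Serre duality gives
$$\mathbb H^i(X,C\otimes W)=\operatorname{Hom}(W^\vee,C[i])\cong\operatorname{Hom}(C[i],W^\vee\otimes\omega_X[\dim X])^*.$$
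Choose $a$ so that the finitely many objects $W^\vee$ and $W^\vee\otimes\omega_X[\dim X]$ lie in $D^{[-a,a]}$. Then these groups vanish for $|i|>a$. By (F2) with $Y=\operatorname{Spec}k$, we can take $c=a+m$. ∎

Since the t-structure is bounded, Lemma 2 gives the first inclusion below, for finite or infinite intervals. The second follows by taking orthogonals.
$$D^{[a,b]}\subset D_{\rm st}^{[a-c,b+c]},\qquad D_{\rm st}^{[a,b]}\subset D^{[a-c,b+c]}.\tag{2}$$

## 3. Finite generation

Fix a closed subscheme $S\subset\mathbb P^r$, and let $A=k[x_0,\dots,x_r]$. For $E\in D(X\times S)$ write
$$E_n=p_*(E\otimes\mathcal O(n))\in D(X).$$

A *module* is a sequence $M=(M_n)_{n\ge0}$ of objects of $\mathcal C$ with commuting maps $x_j:M_n\to M_{n+1}$. Modules form an abelian category. Examples are $C\otimes A=(C\otimes_kA_n)_{n\ge 0}$ for $C\in\mathcal C$, and
$$M^i(E)=(H^i(E_n))_{n\ge0}.$$

**Lemma 3.** *For $C\in\mathcal C$, the module $C\otimes A$ is noetherian.*

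*Proof.* Order the monomials of each degree lexicographically. For a submodule $I$ and a monomial $\mu$ of degree $n$, let $I[\mu]\subset C$ be the projection of $I_n\cap\bigoplus_{\nu\le\mu}C\nu$ to the summand $C\mu$. If $\mu$ divides $\mu'$, then $I[\mu]\subset I[\mu']$. The $I[\mu]$ of degree $n$ are the graded pieces of a finite filtration of $I_n$. Hence $I\subsetneq J$ implies $I[\mu]\subsetneq J[\mu]$ for some $\mu$.

Suppose that $I^1\subsetneq I^2\subsetneq\cdots$, and choose $\mu_j$ with $I^j[\mu_j]\subsetneq I^{j+1}[\mu_j]$. Every sequence of natural numbers has a nondecreasing subsequence. Applying this to each exponent in turn gives an infinite set of indices on which $j<l$ implies $\mu_j\mid\mu_l$. For such indices,
$$I^j[\mu_j]\subsetneq I^{j+1}[\mu_j]\subset I^l[\mu_l].$$
This contradicts the noetherianity of $C$. ∎

**Lemma 4.** *The module $M^i(E)$ is noetherian for every $E\in D(X\times S)$ and every $i$.*

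*Proof.* Pushing $E$ forward to $X\times\mathbb P^r$ does not change $M^i(E)$, so assume $S=\mathbb P^r$. By the long exact sequence, the assertion is preserved under shifts and extensions. By (F2) applied to $E(-r)$, and boundedness of the t-structure, it suffices to treat $E=C\boxtimes\mathcal O(j)$ with $C\in\mathcal C$ and $0\le j\le r$. Then $E_n=C\otimes A_{n+j}$, and Lemma 3 applies. ∎

## 4. The truncation triangle

Consider the following extension-closed subcategories of $D(X\times S)$:
$$\mathcal L=\{E:\ E_n\in D^{\le0}\text{ for }n\gg0\},\qquad \mathcal R=\{E:\ E_n\in D^{\ge1}\text{ for }n\gg0\}.$$
Let $\mathcal G$ consist of the finite iterated extensions of objects $G\boxtimes\mathcal O(m)$ with $G\in D^{\le0}$ and $m\in\mathbb Z$. For any $G\in D(X)$ and $n\gg0$,
$$(G\boxtimes\mathcal O(m))_n=G\otimes\Gamma(S,\mathcal O(m+n)).\tag{3}$$
In particular $\mathcal G\subset\mathcal L$.

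**Lemma 5 (opening a gap).** *For every $E\in D(X\times S)$ and $N\ge0$, there is an exact triangle $P\to E\to F$ with $P\in\mathcal G$ and*
$$H^i(F_n)=0\qquad\text{for }-N<i\le0\text{ and }n\gg0.$$

*Proof.* For $N=0$ take $P=0$. Given such a triangle for $N$, we kill the cohomology in degree $a=-N$.

By Lemma 4, the module $M^a(F)$ is generated in degrees $\le m$ for some $m$. So the multiplication $H^a(F_m)\otimes A_{n-m}\to H^a(F_n)$ is surjective for all $n\ge m$. The morphism $\tau_{\le a}F_m\to F_m$ is adjoint to a morphism
$$u:\ P'=(\tau_{\le a}F_m)\boxtimes\mathcal O(-m)\longrightarrow F.$$
For $n\gg0$, formula (3) shows that $P'_n\in D^{\le a}$ and that $H^a(u_n)$ is the multiplication map
$$H^a(F_m)\otimes\Gamma(S,\mathcal O(n-m))\longrightarrow H^a(F_n).$$
This map is surjective, because the action of $A_{n-m}$ factors through it.

Let $F'$ be the cone of $u$. For $n\gg0$, the long exact sequence gives $H^a(F'_n)=0$, and $H^i(F'_n)\cong H^i(F_n)$ for $i>a$. By the octahedral axiom, the fibre of $E\to F\to F'$ is an extension of $P'$ by $P$, so it lies in $\mathcal G$. ∎

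**Proposition 6 (cutting along the gap).** *Every $E\in D(X\times S)$ lies in an exact triangle $E'\to E\to Q$ with $E'\in\mathcal L$ and $Q\in\mathcal R$.*

*Proof.* Take $P\to E\to F$ from Lemma 5 with $N=2c$. Let $K\to F\to Q$ be the **standard** truncation triangle with $K\in D_{\rm st}^{\le-c}$ and $Q\in D_{\rm st}^{\ge1-c}$. For $n\gg0$, (F1) gives
$$K_n\in D_{\rm st}^{\le-c},\qquad Q_n\in D_{\rm st}^{\ge1-c}.$$
On the other hand, the gap and (2) give
$$\tau_{\le0}F_n\in D^{\le-2c}\subset D_{\rm st}^{\le-c},\qquad \tau_{\ge1}F_n\in D_{\rm st}^{\ge1-c}.$$
Thus $K_n\to F_n\to Q_n$ and $\tau_{\le0}F_n\to F_n\to\tau_{\ge1}F_n$ are both standard truncation triangles of $F_n$ at the same degree. By uniqueness, $K_n\cong\tau_{\le0}F_n$ and $Q_n\cong\tau_{\ge1}F_n$. Hence $K\in\mathcal L$ and $Q\in\mathcal R$.

The fibre $E'$ of $E\to F\to Q$ is an extension of $K$ by $P$, so $E'\in\mathcal L$. ∎

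**Lemma 7 (orthogonality).** *For every open $U\subset S$, restriction sends $\mathcal R$ into $D_U^{\ge1}$ and $\mathcal L$ into $D_U^{\le0}$.*

*Proof.* Let $Q\in\mathcal R$ and $G\in D^{\le0}$. For $f\in A_d$ with $d>0$, and for $i\ge0$, (F4)(i) gives
$$\operatorname{Hom}(p^*G[i],Q|_{S_f})=\varinjlim_n\operatorname{Hom}(G[i],Q_{nd})=0.$$
The sets $S_f$ form a basis closed under intersections. So $Q|_U\in D_U^{\ge1}$ by (F4)(ii).

Now let $E\in\mathcal L$, and let $Q$ be any object of $D_U^{\ge1}$. Applying (F4)(ii) to the open subsets of $U$ on which $\mathcal O(1)$ is trivial, we get $\operatorname{Hom}((G\boxtimes\mathcal O(m))|_U,Q)=0$ for all $G\in D^{\le0}$ and all $m$. Hence $\operatorname{Hom}(P|_U,Q)=0$ for all $P\in\mathcal G$.

Take $P\to E\to F$ from Lemma 5. Since $E$ and $P[1]$ lie in $\mathcal L$, so does $F$. The gap then forces $F_n\in D^{\le-N}$ for $n\gg0$, so $F\in D_{\rm st}^{\le c-N}$ by (2) and (F1). As $Q$ is a bounded complex, $\operatorname{Hom}(F|_U,Q)=0$ when $N$ is large. The triangle now gives $\operatorname{Hom}(E|_U,Q)=0$. ∎

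## 5. Proof of Theorem 1

Realize $U$ as an open subscheme of some projective $S\subset\mathbb P^r$.

**The t-structure.** The shift and orthogonality axioms are immediate from (1). Given an object of $D(X\times U)$, extend it to $X\times S$ by (F3), apply Proposition 6, and restrict. By Lemma 7, the result is a truncation triangle. So (1) is a t-structure. Its truncations are restrictions of objects of $\mathcal L$ and $\mathcal R$, so as essential images
$$D_U^{\le0}=\mathcal L|_U,\qquad D_U^{\ge1}=\mathcal R|_U.\tag{4}$$
It is bounded by (4), (F1) and the second inclusion in (2). We also write $H^i$ for its cohomology functors.

**Parts (b) and (c).** By (4), restriction to open subsets is t-exact. By (F3), this sheaf of t-structures is the only one extending the t-structure over $S$. By (3) and (4), $p^*$ is t-exact.

The vanishing of $H^i(E)$ can be checked on an open cover of $U$, so membership in $D_U^{[a,b]}$ is local on $U$. In particular, tensoring with a vector bundle on $U$ is t-exact.

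For very ample $L$, part (b) is (4) with $U=S$. In general, choose $d$ with $L^d$ very ample, and apply that case to the objects $E\otimes L^e$ for $0\le e<d$.

If $g:T\to S$ is finite, then $g^*L$ is ample and $p_*(g_*E\otimes L^n)=p_*(E\otimes g^*L^n)$. So $g_*$ is t-exact by (b). By (4), so is push-forward along $g^{-1}(U)\to U$. Every closed immersion into $U$ has this form, by taking closures. So does every finite morphism to $U$, by Zariski's main theorem.

**Noetherianity.** Let $F\in\mathcal C_S$. To a subobject $F'\subset F$ attach the image of $M^0(F')$ in $M^0(F)$. Suppose $F'\subsetneq F''\subset F$. For $n\gg0$, part (b) gives inclusions $F'_n\subset F''_n\subset F_n$ in $\mathcal C$, and $F''_n/F'_n=(F''/F')_n$ is nonzero by (F1). So the assignment preserves strict inclusions, and $F$ is noetherian by Lemma 4.

By (F3), every object of $\mathcal C_U$ has the form $F|_U$ with $F\in\mathcal C_S$: take $H^0$ of an extension. Every subobject $K\subset F|_U$ is the restriction of a subobject of $F$: extend the inclusion to $\bar K\to F$ and take the image of $H^0(\bar K)$. Given an ascending chain $K^j\subset F|_U$, choose such lifts $F^j\subset F$. The chain $F^1+\dots+F^j$ stabilizes and restricts to the chain $K^j$. Hence $\mathcal C_U$ is noetherian. ∎

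## 6. Supplement: the valuative criteria

We now deduce the applications in [AP]. As there, $X$ is smooth projective and $\operatorname{char}k=0$. The extension argument is theirs. Their chains of elementary modifications are replaced by one snake lemma and one Rees construction. We use freely that a t-exact functor which kills no nonzero object detects membership in the heart.

**Proposition 8** ([AP, Propositions 3.3.2 and 3.2.2]). *Let $U$ be smooth and quasi-projective, and let $T\subset U$ be a smooth closed subscheme.*

*(i) If $E\in D(X\times U)$ and $E|_T\in\mathcal C_T$, then $E|_V\in\mathcal C_V$ for some open $V\supset T$.*

*(ii) If $T$ is a divisor, every object of $\mathcal C_{U\setminus T}$ extends to some $F\in\mathcal C_U$ with $F|_T\in\mathcal C_T$.*

*Proof.* (i) The claim is local. By induction on the codimension, we may assume that $T$ is the divisor of a function $\pi$. The cone of $\pi:E\to E$ is the push-forward of $E|_T$, so it lies in $\mathcal C_U$. Hence $\pi$ is surjective on $H^i(E)$ for $i\ne0$. A surjective endomorphism of a noetherian object is invertible. By Nakayama's lemma, the supports of these finitely many complexes $H^i(E)$ therefore miss $X\times T$. Remove their images in $U$, which are closed because $X$ is proper.

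(ii) Take any extension in $\mathcal C_U$, and let $F$ be its quotient by the maximal subobject supported over $T$. Then $F(-T)\to F$ is injective. Its cone is the push-forward of $F|_T$, so $F|_T\in\mathcal C_T$. ∎

Let $(Z,\mathcal P)$ be a numerical, locally finite stability condition on $D(X)$ [Br] whose heart $\mathcal C=\mathcal P((0,1])$ is noetherian. Then
$$\mathcal P(1)=\{C\in\mathcal C:\operatorname{Im}Z(C)=0\}$$
is a Serre subcategory of finite length. Its semisimple objects are called *polystable*, and objects with the same composition factors are *S-equivalent*.

For a closed point $s$ of the base, put $\Phi_sF=p_*(F\otimes\mathcal O_s)$. This is the derived fibre, viewed on $X$. A *family in $\mathcal P(1)$* is a complex $F$ with $\Phi_sF\in\mathcal P(1)$ for all closed points $s$.

**Theorem 9** ([AP, Theorem 4.1.1]). *Let $B$ be a smooth connected curve, $\Sigma\subset B$ a finite set of closed points, and $U=B\setminus\Sigma$.*

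*(i) Every family in $\mathcal P(1)$ over $U$ extends to one over $B$.*

*(ii) Any two such extensions have S-equivalent fibres.*

*(iii) After a finite surjective base change $g:B'\to B$, there is an extension with polystable fibres over $g^{-1}(\Sigma)$.*

*Proof.* By Proposition 8(i) and locality, every family lies in the heart over its base.

(i) Proposition 8(ii) gives an extension $F$ with all fibres in $\mathcal C$. For $G\in D(X)$, the number $\chi(G,\Phi_sF)/[k(s):k]$ is the rank of the perfect complex $\mathrm{pr}_{B*}R\mathcal Hom(p^*G,F)$, so it is independent of $s$. Since $Z$ is numerical, $\operatorname{Im}Z(\Phi_sF)$ vanishes for all $s$.

For the remaining parts, note that $p_*$ is t-exact on complexes supported over $\Sigma$ and kills no nonzero one. Indeed, extend by zero to the compactification of $B$ and use Theorem 1(b) and (F1), since $L$ is trivial near $\Sigma$. Therefore
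$$\mathcal T=\{K\in\mathcal C_B:\ K|_U=0,\ p_*K\in\mathcal P(1)\}$$
is a Serre subcategory of finite length. For a family $F$ in $\mathcal P(1)$ over $B$, the map $F(-\Sigma)\to F$ is injective with cokernel in $\mathcal T$.

(ii) Shrink $B$ so that $\Sigma=\{s\}$ is cut out by a function $\pi$. Let $F$ and $F'$ be two extensions. By (F4)(i), their isomorphism over $U$, multiplied by a power of $\pi$, extends to a map $F\to F'$. Its kernel and its cokernel $K$ vanish over $U$, so they are killed by some $\pi^m$, again by (F4)(i). The kernel is thus zero, since $\pi$ is injective on $F$. Also $K$ is a quotient of $F'/\pi^mF'$, so $K\in\mathcal T$. The snake lemma gives an exact sequence
$$0\to\ker(\pi|_{p_*K})\to\Phi_sF\to\Phi_sF'\to\operatorname{coker}(\pi|_{p_*K})\to0.$$
The outer terms have the same composition factors because $p_*K$ has finite length. Hence so do the inner terms.

(iii) Let $F$ be an extension. Choose a chain
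$$F(-\Sigma)=F^0\subset F^1\subset\dots\subset F^N=F$$
with simple quotients $K^j=F^{j+1}/F^j$. We may assume $N\ge1$.

Each $p_*K^j$ is polystable. To see this, take a simple subobject $C\subset p_*K^j$. The adjoint map $p^*C\to K^j$ is nonzero, hence surjective. It factors through $C\boxtimes\mathcal O_\Sigma$, because $K^j(-\Sigma)\to K^j$ is zero. So $p_*K^j$ is a quotient of $C\otimes\Gamma(\mathcal O_\Sigma)$.

Choose $\pi\in k(B)$ that is a uniformizer at every point of $\Sigma$. Let $g:B'\to B$ be the normalization in $k(B)(t)$, where $t^N=\pi$, and put $\Sigma'=g^{-1}(\Sigma)_{\rm red}$. The functor $g^*$ is t-exact, because $g_*$ and $g_*g^*=(-)\otimes g_*\mathcal O_{B'}$ are t-exact and $g_*$ kills no nonzero object. Define
$$\tilde F=\sum_{j=0}^{N-1}\operatorname{im}\big((g^*F^{j+1})(-j\Sigma')\to g^*F\big).$$
This subobject of $g^*F$ equals $g^*F$ over $g^{-1}(U)$.

Near $\Sigma$ we have $g_*g^*F=\bigoplus_{j=0}^{N-1}Ft^j$. Multiplication by $t$ moves each summand to the next and sends the last to the first by $\pi$, so it is injective. Since $\pi F^N=F^0$, we obtain
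$$g_*\tilde F=\bigoplus_{j=0}^{N-1}F^{j+1}t^j,\qquad t\cdot g_*\tilde F=\bigoplus_{j=0}^{N-1}F^jt^j.$$
Therefore $\bigoplus_{s'\in\Sigma'}\Phi_{s'}\tilde F\cong\bigoplus_jp_*K^j$. This is a polystable object of $\mathcal P(1)$, and so is each summand $\Phi_{s'}\tilde F$. ∎
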